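\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Log}{\operatorname{Log}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[The Battisti--Oeljeklaus manifolds]{A short construction of the Battisti--Oeljeklaus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Battisti and Oeljeklaus which attaches compact non-K\"ahler manifolds of Kodaira dimension $-\infty$ to groups of units and infinite fans. Properness and compactness are both read off from one explicit invariant function. We also show that the algebraic dimension of these manifolds is zero without any extra condition.
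\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

\noindent In this article we give a simpler proof of the main result of L.~Battisti and K.~Oeljeklaus in \cite{BO}, and we remove the arithmetic hypothesis from their computation of the algebraic dimension.

Their manifolds are related to three earlier families. The LVMB manifolds of Bosio (\cite{Bos}) are quotients of open subsets of a projective space by a complex vector group. Battisti described them in terms of fans in \cite{Bat}.

The OT manifolds of Oeljeklaus and Toma (\cite{OT}) come from a number field $K$ with $s>0$ real and $2t>0$ complex embeddings. They are quotients of $\HH^s\times\CC^t$ by the semidirect product of $\OO_K$ and a group of units. They contain no hypersurface, by \cite{OV1} when $t=1$ and by \cite{BO2} in general.

Sankaran's manifolds (\cite{San}) are obtained by letting a group of units act on an open subset of the toric manifold of an infinite fan.

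In \cite{BO}, one starts from a group $W$ of units of $K$ satisfying Sankaran's Assumption~C and from a suitable $W$-invariant fan $\Delta$ (see definitions~\ref{defW} and~\ref{defFan}). An open subset of the toric manifold $X_\Delta$ is divided by a group $H\cong\CC^t$ and then by $W$. Call $Y$ the quotient.

\begin{The}\label{main}
Let $K$ be a number field with $s$ real and $2t>0$ complex embeddings, and let $1\le b<s$. There exists a pair $(W,\Delta)$ formed by a group of units of rank $b$ satisfying Assumption~C and a suitable fan. For every such pair, $Y$ is a compact complex manifold of dimension $s+t$. It is not K\"ahler, its Kodaira dimension is $-\infty$ and its algebraic dimension is zero.
\end{The}

This theorem is due to Battisti and Oeljeklaus, except that their last assertion requires a non-reciprocal unit in $W$. Their proof, the only one we know of, obtains compactness from a fundamental domain in the manifold with corners of a non-rational fan, with the help of Sankaran's estimates on the contraction of cones. For the algebraic dimension it uses a spectral sequence and the results of \cite{BO2} on line bundles over domains in Cousin groups.

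We replace these tools by two observations. The first is that there is an explicit invariant function $\rho$, the norm of a vector of monomials, which tends to infinity at the toric boundary. The set $\{\rho\le1\}$ is compact modulo the group by its very shape, and $\{\rho\ge1\}$ is covered modulo the group by finitely many closed polydiscs. The second is that a closed positive $(1,1)$-current on the complement of the boundary in $Y$ vanishes in one coordinate direction. This excludes K\"ahler metrics and meromorphic functions at once, and it takes three lines under the hypothesis of \cite{BO}. No result of \cite{BO}, \cite{BO2}, \cite{Bat} or \cite{San} is used. In particular we construct the fan, which is quoted from \cite{San} in \cite{BO}.

The plan is the following. Section~\ref{prelim} provides the group, the function $\rho$ and the fan. In section~\ref{constr} we prove in two steps that $Y$ is a compact manifold. Section~\ref{inv} completes the proof of theorem~\ref{main} and computes the fundamental group, for which the statement in \cite{BO} needs a correction. In the last section we return to the threefold whose algebraic dimension was left open in \cite{BO}.

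\section{Preliminaries}\label{prelim}

\noindent This section has four parts. They deal with the group of units, with a density property of $\OO_K$, with the invariant function, and with the fan.

\subsection{Number-theoretic notations and results}
Put $n=s+2t$. We number the embeddings $\sigma_1,\dots,\sigma_n$ of $K$ so that the first $s$ are real and $\sigma_{s+t+j}=\bar\sigma_{s+j}$, and we use them to view $K$ inside $\CC^n$. Then $\Lambda:=\OO_K$ is a lattice in
\[E:=\{z\in\CC^n \mid z_1,\dots,z_s\in\R,\ z_{s+t+j}=\bar z_{s+j}\text{ for }1\le j\le t\},\]
and $\CC^n=E\oplus iE$. Let $p:E\to\R^s$ be the projection to the first $s$ coordinates. It is injective on $\Lambda$. Standard basis vectors are written $e_j$.

The group $\OO_K^{*,+}$ of units which are positive under all real embeddings acts diagonally on $\CC^n$, $E$ and $\R^s$. Write $\eta_j:=|\sigma_j(\eta)|$. By Dirichlet's theorem, $\Log\eta:=(\ln\eta_1,\dots,\ln\eta_{s+t})$ maps $\OO_K^{*,+}$ isomorphically onto a lattice in the hyperplane
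\begin{equation}\label{norm}
a_1+\dots+a_s+2a_{s+1}+\dots+2a_{s+t}=0.
\end{equation}

\begin{Def}\label{defW}
Let $W<\OO_K^{*,+}$ have rank $b$, with $1\le b<s$, and let $A$ be the real span of $\Log W$. The group $W$ satisfies \textbf{Assumption~C} if every non-zero $a\in\Log W$ verifies
\begin{equation}\label{C}
\max_{i\le b}a_i>\max_{j>b}a_j\quad\text{or}\quad\min_{i\le b}a_i<\min_{j>b}a_j.
\end{equation}
It satisfies \textbf{Assumption~P} if $A$ is the graph of a linear map $(\ell_{b+1},\dots,\ell_{s+t})$ defined on $\R^b$, and
\[d_j:=1-\ell_j(1,\dots,1)>0\quad\text{for }b<j\le s.\]
\end{Def}

We shall work with Assumption~P. Proposition~\ref{CP} shows that it holds for all the pairs of theorem~\ref{main}. For Assumption~C, the next lemma is Sankaran's (see \cite{BO}, theorem~1.1).

\begin{Lem}\label{existW}
For every $1\le b<s$, some group $W$ of rank $b$ satisfies both assumptions.
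\end{Lem}
\begin{proof}
Consider the $b$-dimensional subspace of the hyperplane \eqref{norm} given by $a_{b+1}=\dots=a_{s+t}$. It is a graph with $d_j=n/(n-b)>0$. Its non-zero vectors verify \eqref{C}, since their coordinates are not all equal. Both properties are open in the Grassmannian, so they hold for some subspace $A$ which is rational with respect to $\Log\OO_K^{*,+}$. Take $W=\Log^{-1}(A)$.
\end{proof}

\subsection{A domain in a Cousin group}
Set $V:=\HH^b\times\CC^{s+t-b}$, where $\HH$ is the upper half-plane. Through its first $s+t$ coordinates, $E$ is identified with $\R^s\times\CC^t$ and acts on $V$ by translations. The following lemma is a variant of \cite{OT}, lemma~2.4, and of the density of leaves used in \cite{OV1}.

\begin{Lem}\label{dense}
\begin{enumerate}
\item[a)] The group $p(\Lambda)$ is dense in $\R^s$.
\item[b)] If a non-empty analytic subset $Z\subset V$ is invariant under $\Lambda$ and under $\CC e_j$ for some $j>b$, then $Z=V$.
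\item[c)] Every holomorphic function on $V/\Lambda$ is constant.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $E_j$ be the $j$-th factor of $E\cong\R^s\times\CC^t$. As the trace form is non-degenerate, any character of $E/\Lambda$ is $\exp(2\pi i\sum_k\sigma_k(\gamma)z_k)$ for some $\gamma\in K$. If it is trivial on $E_j$, then $\sigma_j(\gamma)=0$, so $\gamma=0$. Hence $\Lambda+E_j$ is dense in $E$. For $j=s+1$ this gives a). In b) it shows that $Z$ contains a translate of $\R^s\times\CC^t$, and the identity theorem applies. Finally, a $\Lambda$-invariant holomorphic function is bounded on each $E$-orbit, hence invariant under $\CC e_{s+1}$ by Liouville's theorem. Apply b) to one of its level sets.
\end{proof}

\subsection{An invariant function}
Define
\[\Omega:=\R_{>0}^b\times\R^{s-b},\qquad \Omega^*:=\R_{>0}^b\times(\R^{s-b}\setminus\{0\}),\qquad S:=\Omega^*/\R_{>0}.\]
Under Assumption~P, we take on $\Omega$ the coordinates $(u,y)\in\R^b\times\R^{s-b}$ given by
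\[u=(\ln x_1,\dots,\ln x_b),\qquad y_j=x_j\exp(-\ell_j(u))\quad(b<j\le s),\]
and we set
\[\rho(x):=\|y\|.\]

\begin{Lem}\label{rho}
Suppose that $W$ satisfies Assumption~P.
\begin{enumerate}
\item[a)] The group $W$ acts properly on $\Omega$ and preserves $\rho$, and $\{\rho\le1\}/W$ is compact.
\item[b)] Uniformly for $x$ in a compact subset of $\Omega^*$, one has $\rho(rx)\to0$ as $r\to0$ and $\rho(rx)\to\infty$ as $r\to\infty$.
\item[c)] The action of $W$ on $S$ is free, proper and cocompact.
\end{enumerate}
\end{Lem}
\begin{proof}
The group $W$ fixes $y$ and translates $u$ by a lattice of $\R^b$, whence a). The dilation $x\mapsto rx$ multiplies $y_j$ by $r^{d_j}$, whence b). It also follows that each ray of $\Omega^*$ crosses $\{\rho=1\}$ exactly once, and transversally. So $S$ is equivariantly homeomorphic to $\{\rho=1\}=\R^b\times\mathbb S^{s-b-1}$, which proves c).
\end{proof}

\subsection{A suitable fan}
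The fans used in \cite{BO} are the following ones. Recall that a fan is \emph{regular} if each of its cones is generated by part of a basis of $\Lambda$, which means that its toric variety is a manifold.

\begin{Def}\label{defFan}
A regular fan $\Delta$ in $E$ is \textbf{suitable} if it is $W$-invariant, it has finitely many orbits of cones, and $p$ maps its support $|\Delta|$ bijectively onto $\Omega^*\cup\{0\}$.
\end{Def}

\begin{Prop}\label{CP}
If $W$ satisfies Assumption~C and has a suitable fan $\Delta$, then it satisfies Assumption~P.
\end{Prop}
\begin{proof}
By homogeneity and density, every $a\in A$ verifies \eqref{C} with weak inequalities. Thus, if $a_1=\dots=a_b=c$, the other coordinates of $a$ are all $\le c$ or all $\ge c$. For $c=0$, equation \eqref{norm} forces $a=0$, so $A$ is a graph. For $c=1$ it excludes the second alternative, so $d_j\ge0$.

Suppose that $d_j=0$, with $b<j\le s$, and let $R\subset\Omega^*$ be the set of positive combinations of $e_1,\dots,e_b,e_j$. As $\Delta$ is countable, there is a cone $\tau\in\Delta$ such that $p(\tau)\cap R$ has interior points in $R$. In the coordinates $\ln(x_i/x_j)$, the group $W$ acts on $R/\R_{>0}\cong\R^b$ by the translations $(u_i-\ell_j(u))_{i\le b}$, where $u$ runs through a lattice. This linear function of $u$ vanishes at $(1,\dots,1)$, so every neighbourhood of $0$ contains the translation vectors of infinitely many $\eta\in W$. Hence $\eta\tau$ and $\tau$ share a ray for infinitely many $\eta$. This is absurd, because such an $\eta$ is the quotient in $K$ of two primitive generators of $\tau$.
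\end{proof}

The next statement replaces \cite{San}, theorem~2.5. Only general facts of polyhedral geometry are needed once lemma~\ref{rho}~c) is known.

\begin{Prop}\label{existFan}
If $W$ satisfies Assumption~P, then it has a suitable fan.
\end{Prop}
\begin{proof}
In this proof the origin is removed from all cones.

\emph{Triangulation.} By lemma~\ref{rho}~c), $\Omega^*$ is the locally finite union of the translates of finitely many closed $s$-dimensional convex polyhedral cones $C_1,\dots,C_m$, each disjoint from its own other translates. Cut $C_k$ along the facet hyperplanes of those translates of $C_1,\dots,C_{k-1}$ which meet it, and discard the pieces contained in one of these translates. The remaining $s$-dimensional pieces and their translates tile $\Omega^*$.

For $x\in\Omega^*$, take in each tile containing $x$ the relatively open face containing $x$, and call the intersection of these faces the cell of $x$. These tiles have the same tangent cones at all points of the cell. They therefore cover a neighbourhood of the cell, and no other tile meets it. Hence the cells form an invariant partition into convex cones, and the boundary of a cell is a union of cells of lower dimension. Choose equivariantly a ray in each cell and, by induction on the dimension, join it to the triangulated boundary of the cell. We get an invariant simplicial fan $\Delta_0$ with support $\Omega^*$ and finitely many orbits, in which each cone is disjoint from its other translates.

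\emph{Rationality.} Take a generator of one ray in each orbit and move it slightly into $p(\Lambda)$, using lemma~\ref{dense}~a). This defines an equivariant map $F:\Omega^*\to\R^s$, linear on each cone. Let $B$ be a finite union of cones with $WB=\Omega^*$, and $Q\subset\Omega^*$ a conical neighbourhood of $B$ with compact image in $S$. For a small enough move, $F(B)\subset Q$ and $F$ is injective on the finite union of the $\eta B$ with $\eta Q\cap Q\ne\emptyset$. Indeed, injectivity on a finite simplicial fan is an open condition: the generators of each cone must stay independent, and disjoint cones must stay disjoint. By equivariance $F$ is injective on $\Omega^*$. Its image is open by invariance of domain, is closed in $\Omega^*$ by local finiteness of the $\eta Q$, and meets each of the (at most two) components of $\Omega^*$. So $F(\Delta_0)$ is again a fan with support $\Omega^*$. Lifting its generators to $\Lambda$ gives a simplicial fan in $E$ with all the required properties except regularity.

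\emph{Regularity.} We use the usual toric resolution (\cite{Ful}, section~2.6). Take a maximal cone of largest multiplicity, with primitive generators $v_k$. If it is not regular, it contains a primitive vector $v=\sum c_kv_k$ with $0\le c_k<1$. No cone contains two translates of $v$, so we can make the star subdivisions at all these translates simultaneously. Each maximal cone which is affected is replaced by cones of smaller multiplicity. As there are finitely many orbits, the process stops.
\end{proof}

\begin{Rem}
A group satisfying Assumption~C therefore has a suitable fan exactly when no $d_j$ vanishes. This is automatic if \eqref{C} holds on all of $A\setminus\{0\}$, as it does for the groups produced in \cite{BO} and in lemma~\ref{existW}. We do not decide whether $d_j=0$ can occur when \eqref{C} is only known on $\Log W$. Such a group would have no fan, and hence no manifold $Y$.
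\end{Rem}

\section{Construction of the manifolds}\label{constr}

\noindent From now on $W$ satisfies Assumption~P and $\Delta$ is any suitable fan. We first extend $\rho$ to the toric boundary and deduce that the quotient is a manifold. Then we prove compactness by cutting along $\{\rho=1\}$.

\subsection{Step 1}
Let $X_\Delta$ be the toric manifold of $\Delta$, with open orbit $\TT:=\CC^n/\Lambda$ and boundary divisor $D:=X_\Delta\setminus\TT$. Define a proper homomorphism $\ord:\TT\to E$ by $\ord(e+ie')=e'$ for $e,e'\in E$, and set
\[q:=p\circ\ord,\qquad\text{that is,}\qquad q(z)=(\operatorname{Im}z_1,\dots,\operatorname{Im}z_s).\]
The subspace $H:=\{0\}^{s+t}\times\CC^t$ meets $E$ trivially, so $\ord$ maps it isomorphically onto $\ker p$. It is stable under $W$, hence $G:=H\rtimes W$ acts holomorphically on $X_\Delta$. The map $q$ is $H$-invariant and $W$-equivariant. We put
\[\widehat U:=q^{-1}(\Omega)\cup D,\qquad U:=\widehat U/H,\qquad Y:=\widehat U/G=U/W.\]

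If $\tau\in\Delta$ is generated by the first $r$ vectors of a basis $v_1,\dots,v_n$ of $\Lambda$, its chart is $X_\tau=\CC^r\times(\CC^*)^{n-r}$, and in this chart
\begin{equation}\label{chart}
\ord(\zeta)=-\frac1{2\pi}\sum_{k=1}^n\ln|\zeta_k|\,v_k.
\end{equation}
Consequently, if a sequence $\xi_m\in\TT$ converges in $X_\tau$, then
\begin{equation}\label{near}
\ord(\xi_m)\text{ stays at bounded distance from }\tau,
\end{equation}
and $\ord(\xi_m)$ tends to infinity when the limit lies in $D$.

\begin{Lem}\label{extend}
Let $\xi_m\in\TT$ converge to a point of $D$. For large $m$, the points $q(\xi_m)$ lie in $\Omega^*$ and their rays stay in a compact subset of $S$. Moreover $\rho(q(\xi_m))\to\infty$.

Hence $\widehat U$ is open, and $\rho\circ q$ extends to a continuous $G$-invariant function $\widehat U\to[0,\infty]$ which is infinite exactly on $D$.
\end{Lem}
\begin{proof}
By \eqref{near} and the injectivity of $p$ on $\tau$, the points $q(\xi_m)$ tend to infinity at bounded distance from $p(\tau)$. So $q(\xi_m)/\|q(\xi_m)\|$ approaches the set of unit vectors of $p(\tau)$, which is a compact subset of the open set $\Omega^*$. Apply lemma~\ref{rho}~b).
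\end{proof}

\begin{Lem}\label{proper}
The action of $G$ on $\widehat U$ is proper and free.
\end{Lem}
\begin{proof}
Suppose that $\xi_m\to\xi$ and $h_mw_m\xi_m\to\xi'$ in $\widehat U$, with $h_m\in H$ and $w_m\in W$. We must find a convergent subsequence of $(h_m,w_m)$. Since $\TT$ is dense, we may assume $\xi_m\in\TT$.

The invariant function takes the same value at $\xi$ and $\xi'$, so these points are both in $\TT$ or both in $D$. In the first case $q(\xi_m)$ and $w_mq(\xi_m)$ converge in $\Omega$. In the second case their rays stay in a compact subset of $S$. Either way, $w_m$ takes finitely many values by lemma~\ref{rho}. Passing to a subsequence and replacing $\xi_m$ by $w_m\xi_m$, we may assume $w_m=1$.

By \eqref{near}, the vectors $\ord(h_m)=\ord(h_m\xi_m)-\ord(\xi_m)$ of $\ker p$ now stay at bounded distance from $\tau'-\tau$, for some $\tau,\tau'\in\Delta$. This closed polyhedral cone meets $\ker p$ only at $0$, because $p$ is injective on $|\Delta|$. Hence $\ord(h_m)$ is bounded, and so is $h_m$. The action is thus proper. It is free because $G$ has no non-trivial compact subgroup.
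\end{proof}

It follows that $U$ and $Y$ are connected Hausdorff complex manifolds of dimension $n-t=s+t$.

\subsection{Step 2}
It remains to treat the two sides of $\{\rho=1\}$.

\begin{Prop}\label{compact}
The manifold $Y$ is compact.
\end{Prop}
\begin{proof}
By lemma~\ref{rho}~a), there is a compact set $B\subset E$ with $Wp(B)=\{\rho\le1\}$. Then $M_0:=\ord^{-1}(B)$ is a compact subset of $\widehat U$.

Let $\Sigma$ be a finite set of representatives of the non-zero cones of $\Delta$. By lemma~\ref{rho}~b), there is an $\varepsilon>0$ such that $\rho(x)<1$ whenever $0<\|x\|<\varepsilon$ and $x\in p(\tau)$ with $\tau\in\Sigma$. In the chart $X_\tau$, consider the compact set
\[\{|\zeta_1|,\dots,|\zeta_r|\le1,\ |\zeta_{r+1}|=\dots=|\zeta_n|=1\}.\]
By \eqref{chart}, it meets $\TT$ in $\ord^{-1}(\tau)$. Removing from it the open set $\{\xi\in\TT\mid\|q(\xi)\|<\varepsilon\}$ leaves a compact subset $M_\tau$ of $\widehat U$.

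Let $\xi\in q^{-1}(\Omega)$ and recall that $\ord(H)=\ker p$. If $\rho(q(\xi))\le1$, we can move $q(\xi)$ into $p(B)$ by $W$, and then $\xi$ into $M_0$ by $H$. Otherwise we can move $q(\xi)$ into some $p(\tau)$ with $\tau\in\Sigma$, and then $\xi$ into $M_\tau$. So the compact set $M_0\cup\bigcup_{\tau\in\Sigma}M_\tau$ has dense image in the Hausdorff space $Y$, and this image is all of $Y$.
\end{proof}

\subsection{Remarks}
a) In \cite{BO}, lemma~2.5, the open set is described in a manifold with corners, as the union of $\Omega$ and of all the components at infinity. Its preimage in $X_\Delta$ is $\widehat U$, so our $U$ and $Y$ are those of \cite{BO}. The fundamental domain given there also has a bounded part and a part at infinity. Cutting along an invariant function is what makes the two parts fit together without any estimate.

b) The last paragraph of the proof of lemma~\ref{proper} shows that $H$ acts properly and freely on the whole of $X_\Delta$. This is the criterion of \cite{Bat}, lemma~2.3. Arguments of this kind are familiar for LVMB and moment-angle manifolds, see \cite{Bos} and \cite{PU}.

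\section{Invariants and geometric properties}\label{inv}

\noindent Put $\Gamma:=\Lambda\rtimes W$. The complements of the boundary divisors in $U$ and $Y$ are
\[U_0=V/\Lambda\qquad\text{and}\qquad Y_0=V/\Gamma.\]
The next lemma starts by averaging a current. This device is classical for complex tori, and it is used for nilmanifolds in \cite{FGV} and for OT manifolds in \cite{OV2}.

\begin{Lem}\label{current}
Let $\Theta=i\sum\Theta_{jk}\,dz_j\wedge d\bar z_k$ be a closed positive $\Gamma$-invariant current on $V$. Then $\Theta_{jj}=0$ for some $j>b$.
\end{Lem}
\begin{proof}
Averaging over the compact torus $E/\Lambda$ preserves the hypotheses, and it does not annihilate a non-zero positive measure $\Theta_{jj}$. So we may assume that the coefficients are distributions in $x=(\operatorname{Im}z_1,\dots,\operatorname{Im}z_s)\in\Omega$ alone. Since $\Theta$ is closed,
\begin{equation}\label{closed}
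\partial\Theta_{jk}/\partial z_l=\partial\Theta_{lk}/\partial z_j.
\end{equation}

\emph{First case: $\eta_j\ne1$ for some $j>s$ and some $\eta\in W$.} For this $j$ the right-hand side of \eqref{closed} vanishes, so $\Theta_{jj}$ is a constant. Invariance gives $\eta_j^2\Theta_{jj}=\Theta_{jj}$, hence $\Theta_{jj}=0$.

\emph{Second case: $\eta_j=1$ for all $j>s$ and all $\eta\in W$.} By \eqref{closed} and the Poincar\'e lemma, applied twice, the symmetric matrix $(\operatorname{Re}\Theta_{jk})_{j,k\le s}$ is the Hessian of a distribution $\varphi$ on $\Omega$. This matrix is positive semi-definite, so $\varphi$ is a convex function. Choose $\eta\in W$ with $\eta_1,\dots,\eta_b>1$. By \eqref{norm}, one has $\eta_j<1$ for some $b<j\le s$. The invariance of $\Theta$ shows that $\varphi\circ\eta-\varphi$ is affine. None of $\eta_1,\dots,\eta_s$ equals $1$, so after adding a linear form to $\varphi$ we may assume that $\varphi\circ\eta-\varphi$ is constant.

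Let $v=e_1+\dots+e_b$. The point $v\pm\eta_j^{-m}e_j$ is the midpoint of $\eta^{-m}(v\pm2e_j)$, where $\varphi$ is $O(m)$, and of $2v-\eta^{-m}v$, which tends to $2v\in\Omega$ as $m\to\infty$. Therefore
\[\varphi(v\pm\eta_j^{-m}e_j)\le O(m).\]
Since $\eta_j^{-m}$ grows exponentially, the convex function $\varphi$ is constant on the line $v+\R e_j$. Any $x\in\Omega$ can be written $\delta v+(1-\delta)x'$ with $x'\in\Omega$ and $0<\delta<1$. By convexity, $\varphi$ is then bounded above, hence constant, on $x+\R e_j$. Thus $\Theta_{jj}=\partial^2\varphi/\partial x_j^2=0$.
\end{proof}

\begin{Rem}
If $\eta_{s+1}=1$, then $\bar\sigma_{s+1}(\eta)=\sigma_{s+1}(\eta)^{-1}$, so $\eta$ is reciprocal, i.e.\ conjugate to its inverse. Under the hypothesis of \cite{BO}, proposition~3.8, only the first case can occur.
\end{Rem}

\begin{Prop}\label{alg}
The manifold $Y$ is not K\"ahler. The open set $Y_0$ contains no hypersurface, and the algebraic dimension of $Y$ is zero.
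\end{Prop}
\begin{proof}
The lift to $V$ of a K\"ahler form would contradict lemma~\ref{current}. Let $Z\subset V$ be the preimage of a hypersurface of $Y_0$, and apply the lemma to the current of integration over $Z$. The equality $\Theta_{jj}=0$ says that $\partial/\partial z_j$ is tangent to $Z$ at its smooth points. So $Z$ is invariant under $\CC e_j$, which contradicts lemma~\ref{dense}~b). In particular a meromorphic function on $Y$ has no pole in $Y_0$, and it is constant by lemma~\ref{dense}~c).
\end{proof}

For the next proposition we keep the arguments of \cite{BO}.

\begin{Prop}\label{kod}
The Kodaira dimension of $Y$ is $-\infty$, and one has $\dim H^1(Y,\OO)\ge b$.
\end{Prop}
\begin{proof}
The fields $\partial/\partial z_1,\dots,\partial/\partial z_{s+t}$ come from the action of the abelian group $\TT$. They therefore extend from $U_0$ to $U$ and are tangent to the non-empty divisor $D/H$. Their exterior product $\theta$ vanishes on this divisor and nowhere else. If $\omega$ is the lift to $U$ of a section of $K_Y^{\otimes m}$, with $m\ge1$, then the function $\omega(\theta^{\otimes m})$ is constant by lemma~\ref{dense}~c) and vanishes on $D/H$. Hence $\omega=0$.

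As $\OO(U)=\CC$, the covering $U\to Y$ gives an injection of $H^1(W,\OO(U))=\operatorname{Hom}(W,\CC)\cong\CC^b$ into $H^1(Y,\OO)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
A pair $(W,\Delta)$ exists by lemma~\ref{existW} and proposition~\ref{existFan}. Every pair satisfies Assumption~P by proposition~\ref{CP}, so propositions~\ref{compact}, \ref{alg} and~\ref{kod} apply to it.
\end{proof}

In \cite{BO}, corollary~3.6, it is also stated that $\pi_1(Y)\cong W$ and $b_1(Y)=b$. The second assertion always holds, but the first depends on the fan, as section~\ref{ex} will show. Let $\Lambda_\Delta\subset\Lambda$ be the subgroup generated by the primitive vectors of the rays of $\Delta$.

\begin{Prop}\label{pi1}
One has $\pi_1(Y)\cong(\Lambda/\Lambda_\Delta)\rtimes W$ and $b_1(Y)=b$. The fan can be chosen so that $\pi_1(Y)\cong W$.
\end{Prop}
\begin{proof}
The group $\pi_1(Y)$ is the quotient of $\pi_1(Y_0)=\Gamma$ by the normal subgroup generated by small loops around the components of $Y\setminus Y_0$. In the toric charts, these loops represent the primitive vectors of the rays. This gives the formula, and $b_1(Y)=b$ because $\Lambda/(\eta-1)\Lambda$ is finite for $\eta\ne1$.

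In the proof of proposition~\ref{existFan}, subdivide $\Delta_0$ until it has at least $2n$ orbits of rays. Every coset of a subgroup of finite index of $\Lambda$ has dense image under $p$. So we can take $n$ of the new generators congruent to a basis of $\Lambda$ modulo $2\Lambda$. They span a subgroup $I$ of finite index, and we take $n$ others congruent to a basis of $\Lambda$ modulo $I$. Then $\Lambda_\Delta=\Lambda$.
\end{proof}

\section{An example}\label{ex}

\noindent We end with the field considered in \cite{BO}, section~4. Let $\alpha>1$ be the Salem number with minimal polynomial $P=X^4-X^3-X^2-X+1$, and let $K=\Q(\alpha)$. Here $s=2$, $t=1$, $\Lambda=\Z[\alpha]$ and $p(\alpha)=(\alpha,\alpha^{-1})$. For $W=\langle\alpha\rangle$ one finds $\ell_2(u)=-u$, $d_2=2$ and
\[\rho(x_1,x_2)=|x_1x_2|.\]
The proof of compactness thus cuts the half-plane $\Omega$ along two branches of hyperbolas.

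For $\gamma\in\{1,1+\alpha\}$, let $\Delta_\gamma$ be the fan whose maximal cones are the $W$-translates of
\[\R_{\ge0}\gamma+\R_{\ge0}\alpha\gamma\qquad\text{and}\qquad\R_{\ge0}(\alpha^2-1)+\R_{\ge0}(\alpha^3-\alpha).\]
In the basis $1,\alpha,\alpha^2,\alpha^3$ one sees that these cones are regular. The projections of their translates tile the two open quadrants which form $\Omega^*$. So both fans are suitable, and they define compact threefolds $Y_\gamma$.

The manifold $Y_1$ is the example of \cite{BO}. All the units of $W$ are reciprocal, and for this reason its algebraic dimension was not determined there. It is zero by proposition~\ref{alg}.

Finally, $\Lambda_{\Delta_\gamma}=\gamma\Lambda$. Hence $\pi_1(Y_1)\cong\Z$, whereas $1+\alpha$ has norm $P(-1)=3$ and $\pi_1(Y_{1+\alpha})\cong(\Z/3\Z)\rtimes\Z$, with $\alpha$ acting by $-1$.

\end{document}
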